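# A short proof that Õ(√n/ε²) subcube queries suffice to test uniformity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Canonne, Chen, Kamath, Levi and Waingarten proved that uniformity of a distribution on $\{-1,1\}^n$ can be tested with $\widetilde O(\sqrt n/\varepsilon^2)$ subcube conditional queries. We give a self-contained proof of about two pages. It consists of a hybrid argument, a fourth-moment bound, and a tester with one loop and one threshold. The same proof gives $\widetilde O(\sqrt{nm}/\varepsilon^2)$ queries on the hypergrid $[m]^n$, which is optimal up to logarithmic factors.

## 1. Introduction

Let $p$ be an unknown distribution on $\{-1,1\}^n$, and let $U$ denote the uniform distribution. A *subcube query* fixes the values of some coordinates and returns an independent sample from $p$ conditioned on those values. We will only query subcubes of positive probability.

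We prove the main theorem of Canonne, Chen, Kamath, Levi and Waingarten [CCKLW], with explicit logarithmic factors.

**Theorem 1.** *For every $n\ge1$ and $\varepsilon\in(0,1)$, there is an algorithm that makes*
$$O\!\left(\frac{\sqrt n}{\varepsilon^2}\,\log^2(2n)\,\log\frac{2n}{\varepsilon}\right)$$
*subcube queries, accepts with probability at least $2/3$ if $p=U$, and rejects with probability at least $2/3$ if $d_{\rm TV}(p,U)\ge\varepsilon$.*

### Previous work

Bhattacharyya and Chakraborty [BC] gave a tester with $\widetilde O(n^2/\varepsilon^2)$ queries. The bound $\widetilde O(\sqrt n/\varepsilon^2)$ of [CCKLW] is optimal up to logarithmic factors, since $\Omega(\sqrt n/\varepsilon^2)$ queries are needed even for product distributions [CDKS, DDK].

The proof in [CCKLW] has three parts.

1. A restriction theorem relates total variation distance to the mean vectors of random restrictions of $p$. It is proved through a robust Pisier inequality, specially constructed orientations of the cube, and a case analysis over edge weights and degrees.
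2. A mean tester detects a large mean vector. It handles correlations by testing a sequence of iterated tensor squares of the samples.
3. A recursive algorithm combines the two, using bucketing and majority votes.

Chen, Jayaram, Levi and Waingarten [CJLW] used the tools of [CCKLW] to prove a structural lemma that removes the recursion from the algorithm. For $p$ that is $\varepsilon$-far from uniform, it says that the expected norms of the restricted mean vectors, summed over dyadic restriction rates, total at least $\varepsilon/\mathrm{polylog}(n/\varepsilon)$. They also made the mean tester run in polynomial time.

Diakonikolas, Kane and Pensia [DKP] gave a one-page analysis of mean testing for Gaussian, and more generally log-concave, alternatives. It uses the Carbery–Wright inequality and does not cover arbitrary distributions on the cube.

Chen and Marcussen [CM] extended the robust Pisier approach to $[m]^n$ and obtained $\widetilde O(m^{21}\sqrt n/\varepsilon^2)$ queries. They left the correct dependence on $m$ open. The known lower bound is $\Omega(\sqrt{nm}/\varepsilon^2)$ [BGKV, CM].

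I know of no earlier proof of the $\widetilde O(\sqrt n/\varepsilon^2)$ bound that avoids the machinery of part 1.

### What is new

All three parts are replaced by short elementary arguments.

1. **Lemma 2** is a version of the structural inequality of [CJLW] with no logarithmic loss and a sharp constant. Its proof is a telescoping sum and Bessel's inequality.
2. **Lemma 3** shows that a single inner product detects a large mean, whatever the correlations between coordinates.
3. **The tester** has no recursion, bucketing or amplification. It makes its queries in two batches and uses $O(n)$ arithmetic operations per query.

Section 2 is the entire proof of Theorem 1. It uses only the inequalities of Cauchy–Schwarz, Bessel, Markov and Paley–Zygmund.

Section 3 is not needed for Theorem 1. It settles the question of [CM] up to logarithmic factors. It also recovers the restriction theorem of [CCKLW], without its losses, and their mean testing theorem.

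### Ideas taken from elsewhere

The plan of testing the means of random restrictions, and the inner-product statistic, come from [CCKLW]. The idea of using a two-sided test and anticoncentration, so that large variance does no harm, comes from [DKP]. Telescoping over coordinates in random order is standard; see for example [Cha]. Degree-one Fourier coefficients of random restrictions were used in [EKLM] to simplify isoperimetric inequalities. Our schedule of sample sizes is a form of Levin's work investment strategy (see [Gol]).

## 2. Proof of Theorem 1

Throughout, $\|\cdot\|$ is the Euclidean norm. For a tensor, this is the square root of the sum of its squared entries.

For $x\in\{-1,1\}^n$ and $S\subseteq[n]$, let
$$C(x,S)=\{y: y_i=x_i\text{ for all }i\notin S\}$$
be the subcube through $x$ with free set $S$. For such a subcube $C$ with $p(C)>0$, put
$$\mu(C)=\mathbb E_{y\sim p}[\,y_S\mid y\in C\,]\in\mathbb R^S .$$
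Let $C_k$ be the random subcube $C(x,S)$, where $x\sim p$ and $S$ is an independent uniformly random $k$-subset of $[n]$. Drawing $C_k$ costs one query.

### 2.1 Distance from uniform forces large means

**Lemma 2.** *For every distribution $p$ on $\{-1,1\}^n$,*
$$2\,d_{\rm TV}(p,U)\le\sum_{k=1}^n\frac1k\,\mathbb E\|\mu(C_k)\| .$$

*Proof.* Let $g(y)=1$ if $p(y)\ge2^{-n}$, and $g(y)=-1$ otherwise. For a subcube $C$ with free set $S$, let $y$ be **uniform** on $C$ and define
$$G(C)=\mathbb E[g(y)],\qquad v(C)=\mathbb E[g(y)\,y_S].$$
The functions $y_i$, $i\in S$, are orthonormal on $C$, and $g^2=1$. So Bessel's inequality gives $\|v(C)\|\le1$.

Put $a_k=\mathbb E\,G(C_k)$. Since $C_0$ is a single point drawn from $p$, and $C_n$ is the whole cube,
$$a_0-a_n=\mathbb E_p\,g-\mathbb E_U\,g=2\,d_{\rm TV}(p,U).$$

Let $C=C(x,S)$ and $i\in S$. Conditioning a uniform $y\in C$ on $y_i=x_i$ multiplies its density by $1+x_iy_i$. Therefore
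$$G\big(C(x,S\setminus\{i\})\big)-G(C)=x_i\,v(C)_i. \tag{1}$$
Average (1) over $x\sim p$, a uniform $k$-set $S$, and a uniform $i\in S$. Then $S\setminus\{i\}$ is a uniform $(k-1)$-set independent of $x$, so
$$a_{k-1}-a_k=\frac1k\,\mathbb E\langle x_S,v(C_k)\rangle=\frac1k\,\mathbb E\langle\mu(C_k),v(C_k)\rangle\le\frac1k\,\mathbb E\|\mu(C_k)\| .$$
The second equality holds because, given $C_k$, the point $x$ is distributed as $p$ conditioned on $C_k$. Summing over $k$ proves the lemma. ∎

Equality holds when the coordinates are independent and only one of them is biased.

### 2.2 One inner product detects a large mean

**Lemma 3.** *Let $X$ be a random vector in $\mathbb R^d$ with mean $\mu$ and with $\|X\|\le R$ always, where $R>0$. Let $A$ and $B$ be independent, each a sum of $q$ independent copies of $X$, and let $Z=\langle A,B\rangle$. If $q\|\mu\|\ge R$, then*
$$\Pr\Big[\,|Z|\ge\tfrac12q^2\|\mu\|^2\Big]\ge\frac1{400}.$$

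*Proof.* If $V'$ is an independent copy of a bounded random vector $V$, then
$$\mathbb E\big[\langle V,V'\rangle^r\big]=\mathbb E\langle V^{\otimes r},V'^{\otimes r}\rangle=\big\|\mathbb E[V^{\otimes r}]\big\|^2. \tag{2}$$
Put $M_r=\mathbb E[X^{\otimes r}]$ and $s=(\mathbb E Z^2)^{1/4}$. We claim that
$$q\|M_r\|\le s^r\qquad(r=1,2,3,4). \tag{3}$$

- For $r=1$, we have $s^2\ge\mathbb EZ=q^2\|\mu\|^2$. In particular, $s\ge R$.
- For $r=2$, we have $\mathbb E[A^{\otimes2}]=qM_2+q(q-1)\mu^{\otimes2}$ and $\langle M_2,\mu^{\otimes2}\rangle=\mathbb E[\langle X,\mu\rangle^2]\ge0$. Hence $q\|M_2\|\le\|\mathbb E[A^{\otimes2}]\|$, which equals $s^2$ by (2).
- For $r=3,4$, identity (2) and $|\langle X,X'\rangle|\le R^2$ give $\|M_r\|\le R^{r-2}\|M_2\|$. Now use $R\le s$ and the case $r=2$.

Write $A=X_1+\dots+X_q$ and expand
$$\mathbb E[A^{\otimes4}]=\sum_{j_1,j_2,j_3,j_4}\mathbb E[X_{j_1}\otimes X_{j_2}\otimes X_{j_3}\otimes X_{j_4}].$$
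Group the terms by the partition $\pi$ of $\{1,2,3,4\}$ that records which indices are equal. There are 15 partitions, and the group of $\pi$ has at most $q^{|\pi|}$ terms. By independence, each of these terms equals $\bigotimes_{b\in\pi}M_{|b|}$ up to a permutation of the tensor positions. So by (3), each group's sum has norm at most $\prod_{b\in\pi}\big(q\|M_{|b|}\|\big)\le s^4$.

By (2), it follows that $\mathbb EZ^4\le(15s^4)^2=225\,(\mathbb EZ^2)^2$. The Paley–Zygmund inequality now gives
$$\Pr\Big[Z^2\ge\tfrac14\mathbb EZ^2\Big]\ge\Big(\frac34\Big)^2\frac{(\mathbb EZ^2)^2}{\mathbb EZ^4}\ge\frac1{400}.$$
On this event, $|Z|\ge s^2/2\ge q^2\|\mu\|^2/2$. ∎

### 2.3 The tester

Set
$$R=\sqrt n,\qquad H=\sum_{k=1}^n\frac1k,\qquad N=\left\lceil\frac{10^6H^2R}{\varepsilon^2}\right\rceil .$$

> For $t=1,\dots,N$, independently:
>
> 1. Choose $k\in[n]$ with probability $1/(kH)$, and draw $C=C_k$. Let $S$ be its free set.
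> 2. Let $q_t=\lceil N/t\rceil$. Query $C$ a total of $2q_t$ times, keeping $y_S$ from each answer $y$.
> 3. Let $Z_t$ be the inner product of the sum of the first $q_t$ vectors with the sum of the last $q_t$.
>
> Reject if $|Z_t|\ge8NR$ for some $t$. Otherwise accept.

**Number of queries.** Since $q_t\le2N/t$, the tester makes $\sum_t(1+2q_t)=O(N\log N)$ queries. This is the bound in Theorem 1.

**If $p=U$.** Given $C$, the vectors $y_S$ have mean zero and identity covariance. So (2) gives
$$\mathbb E[Z_t^2\mid C]=\|q_tI_k\|^2=q_t^2k\le\frac{4N^2R^2}{t^2}.$$
By Markov's inequality and a union bound, the tester rejects with probability at most $\sum_t1/(16t^2)<1/8$.

**If $d_{\rm TV}(p,U)\ge\varepsilon$.** Put $\lambda=4\sqrt{NR}$. Then $\lambda\ge R$, and the rejection threshold is $\lambda^2/2$. For $C$ drawn as in step 1, let
$$Y=\frac{N\|\mu(C)\|}{\lambda}.$$
The law of $Y$ is the same in every iteration, and $0\le Y\le N$ because $\|\mu(C)\|\le R$. Lemma 2 gives $\mathbb E\|\mu(C)\|\ge2\varepsilon/H$, so
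$$\mathbb EY\ge\frac{\varepsilon}{2H}\sqrt{\frac NR}\ge500.$$

If $Y\ge t$ in iteration $t$, then $q_t\|\mu(C)\|\ge\lambda\ge R$. Given such a $C$, Lemma 3 shows that $|Z_t|\ge\lambda^2/2$ with probability at least $1/400$. The iterations are independent, and $\sum_{t=1}^N\Pr[Y\ge t]=\mathbb E\lfloor Y\rfloor\ge499$. Hence
$$\Pr[\text{accept}]\le\prod_{t=1}^N\Big(1-\frac{\Pr[Y\ge t]}{400}\Big)\le e^{-499/400}<\frac13 .$$
This proves Theorem 1. ∎

## 3. Further consequences

### 3.1 Hypergrids

On $[m_1]\times\dots\times[m_n]$, with all $m_i\ge2$, a query fixes each coordinate to one value or leaves it free. This is the model of [CM].

**Theorem 4.** *Let $D=\sum_i(m_i-1)$. Uniformity on $[m_1]\times\dots\times[m_n]$ can be tested, with the guarantees of Theorem 1, using*
$$O\!\left(\frac{\sqrt D}{\varepsilon^2}\log^2(2n)\log\frac{2D}{\varepsilon}\right)$$
*queries.*

*Proof.* For each $i$, choose $\phi_i:[m_i]\to\mathbb R^{m_i-1}$ whose components, together with the constant function $1$, form an orthonormal basis for the uniform measure on $[m_i]$. The square matrix with rows $(1,\phi_i(a))/\sqrt{m_i}$ has orthonormal columns, and hence orthonormal rows. Thus
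$$1+\langle\phi_i(a),\phi_i(b)\rangle=m_i\,\mathbf 1[a=b]. \tag{4}$$

In Section 2, replace each vector $y_S$ by $\phi_S(y)=(\phi_i(y_i))_{i\in S}$, and likewise $x_S$. Replace $2^{-n}$ by $\prod_i m_i^{-1}$, and set $R=\sqrt D$. The proof used three facts about the cube, and each still holds.

- For $y$ uniform on $C$, the components of $\phi_S(y)$ are orthonormal and have mean zero, and there are at most $R^2$ of them. This gives $\|v(C)\|\le1$. It also gives $\mathbb EZ_t^2\le q_t^2R^2$ when $p=U$.
- By (4), conditioning on $y_i=x_i$ multiplies the uniform density by $1+\langle\phi_i(x_i),\phi_i(y_i)\rangle$. So (1) holds with right side $\langle\phi_i(x_i),v(C)_i\rangle$, where $v(C)_i$ is the $i$th block of $v(C)$. Lemma 2 follows as before.
- By (4), $\|\phi_S(y)\|^2=\sum_{i\in S}(m_i-1)\le R^2$ for every $y$. So Lemma 3 applies, and $\|\mu(C)\|\le R$.

The analysis in Section 2.3 is therefore unchanged. ∎

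On $[m]^n$, this matches the lower bound $\Omega(\sqrt{nm}/\varepsilon^2)$ up to logarithmic factors.

### 3.2 The restriction theorem without losses

Write $p_T$ for the marginal of $p$ on the coordinates in $T$. The main technical theorem of [CCKLW] is the following inequality, weakened by polylogarithmic factors and an additive error.

**Theorem 5.** *Let $p$ be a distribution on $\{-1,1\}^n$ and let $\sigma\in[0,1]$. Let $S$ contain each coordinate independently with probability $\sigma$, and let $x\sim p$ be independent of $S$. Then*
$$\mathbb E\|\mu(C(x,S))\|\ge2\sigma\;\mathbb E\,d_{\rm TV}(p_{[n]\setminus S},U).$$

*Proof.* The right side vanishes for $\sigma\in\{0,1\}$, so assume $0<\sigma<1$. For $a,b\ge0$ with $a+b\le1$, place each coordinate independently in $I$ with probability $a$, in $J$ with probability $b$, and otherwise in neither. Define
$$F(a,b)=\mathbb E_{I,J}\,\mathbb E_{x\sim p}\big\|\mathbb E[x_J\mid x_I]\big\| .$$
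The left side of the theorem is $F(1-\sigma,\sigma)$.

By Jensen's inequality, enlarging $I$ cannot decrease the inner expectation. So $F$ is nondecreasing in $a$.

Next, keep each entry of a fixed vector $w$ with probability $\theta$, and set the others to zero. The result $w'$ satisfies $\mathbb Ew'=\theta w$ and $\mathbb E\|w'\|^2=\theta\|w\|^2$. Applying this to $w=\mathbb E[x_J\mid x_I]$, Jensen's inequality gives
$$\theta F(a,b)\le F(a,\theta b)\le\sqrt\theta\,F(a,b)\qquad(0\le\theta\le1).$$
Together these facts show that, whenever $a\le1-\sigma$ and $0\le u\sigma\le1-a$,
$$F(a,u\sigma)\le\max(u,\sqrt u)\,F(1-\sigma,\sigma). \tag{5}$$

For $1\le k\le\ell$, the beta integral gives $\frac1k=\int_0^1\binom\ell kr^k(1-r)^{\ell-k}\frac{dr}r$. So Lemma 2, applied to $p_T$ with $\ell=|T|$, reads
$$2\,d_{\rm TV}(p_T,U)\le\int_0^1\mathbb E\big\|\mathbb E[x_J\mid x_{T\setminus J}]\big\|\,\frac{dr}r,$$
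where $J$ contains each element of $T$ independently with probability $r$. Average over $T=[n]\setminus S$, and apply (5) with $u=(1-\sigma)r/\sigma$:
$$
\begin{aligned}
2\,\mathbb E\,d_{\rm TV}(p_{[n]\setminus S},U)
&\le\int_0^1F\big((1-\sigma)(1-r),\,(1-\sigma)r\big)\,\frac{dr}r\\
&\le F(1-\sigma,\sigma)\int_0^{(1-\sigma)/\sigma}\max(1,u^{-1/2})\,du .
\end{aligned}
$$
The last integral is at most $\frac{1-\sigma}\sigma+\int_0^1(u^{-1/2}-1)\,du=\frac1\sigma$. ∎

### 3.3 Mean testing

Lemma 3 also gives the mean testing theorem of [CCKLW], with running time linear in the size of the sample.

**Corollary 6.** *For $\varepsilon\in(0,1]$, one can distinguish $p=U$ from $\|\mathbb E_{x\sim p}\,x\|\ge\varepsilon\sqrt n$ with probability at least $2/3$, using $O(\max\{1/(\varepsilon^2\sqrt n),\,1/\varepsilon\})$ ordinary samples.*

*Proof.* Let $q=\lceil\max\{100/(\varepsilon^2\sqrt n),1/\varepsilon\}\rceil$. Compute 500 independent copies of the statistic $Z$ of Lemma 3, and reject if any has $|Z|\ge q^2\varepsilon^2n/2$.

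If $p=U$, then $\mathbb EZ^2=q^2n$, so the test rejects with probability at most $2000/(q^2\varepsilon^4n)\le1/5$. In the other case Lemma 3 applies with $R=\sqrt n$, so the test accepts with probability at most $e^{-500/400}<1/3$. ∎
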